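\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tu}{\widetilde{\mathcal{T}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\FS}{\textbf{(FS)}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exem}[lem]{Example}
\newtheorem{rema}[lem]{Remark}

\begin{document}
\title{Ideals of Toeplitz and Cuntz-Pimsner rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlsen and Ortega classified the graded ideals of the Toeplitz ring
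and of the relative Cuntz-Pimsner rings of an $R$-system $(P,Q,\psi)$
under a finiteness condition called \FS. We classify all two-sided
ideals of these rings, graded or not.

For an arbitrary $R$-system we classify a family of ideals of the
Toeplitz ring which includes every semiprime ideal, and we give a
complete list of the prime ideals. We also prove that every system over
a semiprime ring has a Cuntz-Pimsner ring satisfying the \emph{Graded
Uniqueness Theorem}.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The Toeplitz and Cuntz-Pimsner algebras of a $C^*$-correspondence go
back to Pimsner \cite{PI}, and Katsura \cite{KS} showed that their
gauge-invariant ideals are parametrized by pairs of ideals of the
coefficient algebra. In \cite{CO} Carlsen and Ortega carried this theory
over to rings. Their input is an $R$-system, that is, two $R$-bimodules
$P$ and $Q$ with a pairing $\psi:P\otimes_RQ\longrightarrow R$. Their
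output is a $\Z$-graded Toeplitz ring $\T$ and its quotients $\OO(K)$,
the relative Cuntz-Pimsner rings, which include Leavitt path algebras
and crossed products by $\Z$. Their main theorem
\cite[Theorem 7.27]{CO} says that, for systems satisfying a condition
\FS, the graded ideals of $\OO(K)$ correspond to the so-called $T$-pairs
$(I,J)$ of ideals of $R$ with $K\subseteq J$.

This theorem has two restrictions. The first is that the ideals are
graded. Carlsen, Ortega and Pardo \cite{COP} determined when $\OO(K)$ is
simple and when all its ideals are graded, but left the description of
all ideals open. Such a description is known for Leavitt path algebras,
over fields \cite[Theorem 2.8.10]{AAS} and over commutative rings
\cite{RH}; for their prime ideals over fields see \cite{APS,RA}. The
second restriction is \FS, and the problem of doing without it is raised
in \cite[Section 3]{CO}. The condition already fails for the system
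formed by the components of degree $0$ and $\pm1$ of the Weyl algebra.
It is still assumed for the Cuntz-Pimsner rings in all the later work
known to us, including \cite{COP,CFHL,LA,LE}.

The aim of this paper is to lift these restrictions. Let $\T^+$ and
$\T^-$ be the tensor rings of $Q$ and $P$, which are subrings of $\T$,
and let $E:\T\longrightarrow R$ be the constant term map. We prove the
following.
\begin{enumerate}
\item Under \FS, \emph{all} ideals of $\OO(K)$ are classified by the
invariant $H\longmapsto(H\cap\T^+,E(H))$. We determine its range and
give generators for every ideal (Theorem \ref{theor:all}). For graded
ideals this is the theorem of Carlsen and Ortega.
\item For an \emph{arbitrary} system, the invariant
$H\longmapsto(H\cap\T^-,E(H),H\cap\T^+)$ classifies the ideals which we
call closed (Theorem \ref{theor:triples}). Every semiprime ideal is
closed, and under \FS\ every ideal is.
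\item For an arbitrary system, the prime ideals of $\T$ form four
families, which we parametrize without repetition (Theorem
\ref{theor:primes}). Under \FS\ only two families remain, and they are
given by ideals of $R$ and irreducible polynomials in one variable.
\item If $R$ is semiprime, then every $R$-system has a Cuntz-Pimsner
ring satisfying the Graded Uniqueness Theorem (Theorem \ref{theor:gut}).
\end{enumerate}
Without \FS\ we do not classify the ideals which are not closed; the
invariant determines their prime radicals, but need not separate them.
Also, (1), (2) and two of the families in (3) involve ideals of tensor
rings. Examples \ref{exem:sharp} and \ref{exem:jacobson} show why ideals
of $R$ cannot be enough.

Several ideas are borrowed. The use of $\T^+$ is suggested by the fact
that the Leavitt path algebra of a finite graph is a ring of quotients
of a path algebra \cite{AB,AS}. The cycles of Section
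\ref{sec:primes} are modelled on the invariant cycles of \cite{COP}.
Sorting ideals and modules by the torsion of raising and lowering
operators is familiar from generalized Weyl algebras \cite{BA,RO}. Lemma
\ref{lem:strata} is a version of the stratification theorems of Goodearl
and Letzter \cite{GL} and Lorenz \cite{LO}, proved by the method of
\cite{EMO}, and we claim no novelty for it.

\subsection*{The contents of the paper}

In Section \ref{sec:toeplitz} we fix notation, introduce closed ideals
(Definition \ref{def:closed}) and prove a comparison lemma for them
(Lemma \ref{lem:key}). Section \ref{sec:triples} classifies the closed
ideals of an arbitrary Toeplitz ring.

In Section \ref{sec:all} we assume \FS\ and describe all ideals of the
relative Cuntz-Pimsner rings.

In Section \ref{sec:graded} we define $T$-pairs for arbitrary systems
(Definition \ref{def:pair}), identify the graded ideals which they
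classify (Theorem \ref{theor:pairs}) and construct the Cuntz-Pimsner
ring. Example \ref{exem:two} shows that relations longer than the usual
Cuntz-Pimsner relations are needed.

Section \ref{sec:primes} deals with prime ideals.

\section{The Toeplitz ring and its closed ideals}\label{sec:toeplitz}

Rings need not be unital, and $\widetilde B$ is the ring $B$ with a unit
adjoined. Ideals are two-sided and prime ideals are proper. A product of
subsets means the additive span of the products of their elements.
Throughout, $R$ is a ring and $(P,Q,\psi)$ is an $R$-system: $P$ and $Q$
are $R$-bimodules and $\psi:P\otimes_RQ\longrightarrow R$ is a bimodule
homomorphism. Nothing more is assumed unless we say so.

\subsection{The Toeplitz ring}

The Toeplitz ring $\T$ is the universal ring generated by the ring $R$
and the bimodules $P$ and $Q$ subject to $pq=\psi(p\otimes q)$. By
\cite[Theorem 1.7]{CO} and its proof, $R$, $P$ and $Q$ embed in $\T$,
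and
$$\T=\bigoplus_{m,n\ge0}Q^mP^n,\qquad
Q^mP^n\cong Q^{\otimes m}\otimes_RP^{\otimes n}.$$
Here and below a factor with exponent $0$ is omitted, and an empty
product means $R$. Giving $Q^mP^n$ the degree $m-n$ defines a
$\Z$-grading $\T=\bigoplus_d\T^{(d)}$. In the language of \cite{CO}, the
quotients $\T/H$ are the surjective covariant representations. Such a
representation is graded if $H$ is graded, and injective if $H\cap R=0$.

Put $\T^+=\bigoplus_{m\ge0}Q^m$ and $\T^-=\bigoplus_{n\ge0}P^n$. If
$x\in\T^{(d)}$, then for all large $n$
\begin{equation}\label{eq:large}
xQ^n\subseteq Q^{n+d},\qquad P^nx\subseteq P^{n-d},\qquad
P^{n+d}xQ^n\subseteq R.
\end{equation}
In particular every $x\in\T$ satisfies $xQ^n\subseteq\T^+$ and
$P^nx\subseteq\T^-$ for large $n$.

Let $E:\T\longrightarrow R$ be the projection onto the summand with
$m=n=0$. It is an $R$-bimodule map with kernel $Q\Tu+\Tu P$. It vanishes
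on $\T^{(d)}$ for $d\ne0$ and is multiplicative on $\T^{(0)}$.

A subgroup $X$ of $\T$ is \emph{$\psi$-invariant} if $PXQ\subseteq X$.
The subrings $R$, $\T^+$ and $\T^-$ are $\psi$-invariant, and so are
their intersections with any ideal of $\T$.

Read inside $\T$, condition \FS\ of \cite[Definition 3.4]{CO} says that
for finitely many $q_i\in Q$ and $p_j\in P$ there are $e,f\in QP$ with
$eq_i=q_i$ and $p_jf=p_j$ for all $i,j$.

\begin{lem}\label{lem:ideals}
Let $J$ be an ideal of $R$, and let $I^\pm$ be $\psi$-invariant ideals
of $\T^\pm$.
\begin{enumerate}
\item The set
$\Phi(J):=\{x\in\T: E(P^kxQ^l)\subseteq J\text{ for all }k,l\ge0\}$ is
the largest ideal of $\T$ which $E$ maps into $J$, and it is graded.
\item The sets
\begin{align*}
\Lambda^+(I^+)&:=\{x\in\T: xQ^n\subseteq I^+\text{ for all large }n\},\\
\Lambda^-(I^-)&:=\{x\in\T: P^nx\subseteq I^-\text{ for all large }n\}
\end{align*}
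are ideals of $\T$ containing $I^+$ and $I^-$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Since $E$ kills $Q\Tu$ and $\Tu P$, the ideal $E(\Tu x\Tu)$ of $R$
is generated by the sets $E(P^kxQ^l)$. Each of these depends only on the
component of $x$ of degree $k-l$.

(2): The group $\Lambda^+(I^+)$ is stable under right multiplication by
\eqref{eq:large}. It contains $I^+$ and is stable under left
multiplication by $\T^+$ because $I^+$ is an ideal. If
$xQ^n\subseteq I^+$, then $PxQ^{n+1}\subseteq PI^+Q\subseteq I^+$. The
other case is symmetric.
\end{proof}

\subsection{Closed ideals}

\begin{defi}\label{def:closed}
An ideal $H$ of $\T$ is \emph{closed} if it contains every $z\in\ker E$
with $Pz+zQ\subseteq H$. It is \emph{non-degenerate} if it contains
every $x\in Q\Tu$ with $Px\subseteq H$ and every $x\in\Tu P$ with
$xQ\subseteq H$.
\end{defi}

By induction on $n$, a non-degenerate ideal $H$ contains every
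$x\in Q^n\Tu$ with $P^nx\subseteq H$ and every $x\in\Tu P^n$ with
$xQ^n\subseteq H$.

\begin{prop}\label{prop:closed}
Let $H$ be an ideal of $\T$.
\begin{enumerate}
\item If $H$ is semiprime, then it is closed.
\item If $H$ is graded and non-degenerate, then it is closed.
\item If \FS\ holds, then $H$ is closed and non-degenerate, and
$E(H)=R\cap(H+QP)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): Let $z=u+v$ with $u\in Q\Tu$, $v\in\Tu P$ and $Pz+zQ\subseteq H$.
Then $z\Tu z\subseteq z\widetilde Rz+H$. For $r,s\in\widetilde R$ we
have
$$zrzsz=(zru)sz+zr(vsz)\in H.$$
Hence $(\Tu z\Tu)^3\subseteq H$, and so $z\in H$.

(2): It suffices to test homogeneous elements $z\in\ker E$, and such an
element lies in $Q\Tu$ or in $\Tu P$.

(3): Let $x=r+u+v$ with $r\in R$, $u\in Q\Tu$ and $v\in\Tu P$. Choose
$e,f\in QP$ with $eu=u$ and $vf=v$. Then $u\in QPu$ and $v\in vQP$,
which gives non-degeneracy. Moreover
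\begin{equation}\label{eq:ef}
x-ex-xf+exf=(1-e)x(1-f)=(1-e)r(1-f)\in r+QP.
\end{equation}
If $r=0$, then $x=ex+xf-exf$, so $Px+xQ\subseteq H$ implies $x\in H$.
Thus $H$ is closed. If $x\in H$, then \eqref{eq:ef} gives $r\in H+QP$.
The inclusion $R\cap(H+QP)\subseteq E(H)$ follows by applying $E$.
\end{proof}

The uniqueness statements in the next three sections all come from the
following lemma.

\begin{lem}\label{lem:key}
Let $H$ be a closed ideal and $M$ an ideal of $\T$ with
$E(M)\subseteq E(H)$. If for each $x\in M$ there are $m,n\ge0$ with
$P^mx+xQ^n\subseteq H$, then $M\subseteq H$.
\end{lem}

\begin{proof}
We prove $x\in H$ by induction on $m+n$. There is nothing to do if $m=0$
or $n=0$. Otherwise the elements of $Px$ and $xQ$ lie in $M$ and satisfy
the hypothesis with $(m-1,n)$ and $(m,n-1)$ respectively, so
$Px+xQ\subseteq H$. Choose $h\in H$ with $E(h)=E(x)$. Then $z=x-h$ lies
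in $\ker E$ and $Pz+zQ\subseteq H$. Hence $z\in H$ and $x\in H$.
\end{proof}

\subsection{Examples}

In all examples $F$ is a field.

\begin{exem}\label{exem:plane}
Let $R=F[h]$, let $P=Ry$ and $Q=xR$ be copies of the regular bimodule,
and let $\psi(y\otimes x)=h$. Condition \FS\ fails because
$QPx\subseteq hQ$. The element $w=h-xy$ satisfies $wx=yw=0$, and
$\T/(w)$ is the polynomial ring $F[x,y]$. The prime ideals of $\T$ are
found in Example \ref{exem:plane2}.
\end{exem}

\begin{exem}
Condition \FS\ is not necessary for all ideals to be closed. Suppose
that $F$ has characteristic $0$, and let $R$ be the Weyl algebra on the
pairs $u_i,v_i$, $i\ge1$. It is a simple domain. Let $\alpha$ be the
endomorphism raising all indices by $1$. Let $P=Ry$ and $Q=xR$ be free
of rank one on the left and on the right respectively, with
$yr=\alpha(r)y$ and $rx=x\alpha(r)$. As $u_1$ commutes with $\alpha(R)$,
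there is a pairing with $\psi(y\otimes x)=u_1$. Then
$x\notin xRu_1=QPx$, so \FS\ fails.

We claim that $\T$ is simple. Its elements are uniquely of the form
$\sum x^ms_{mn}y^n$ with $s_{mn}\in R$. Such an element times $x$ equals
$$\sum_{m\ge0,\ n\ge1}x^ms_{mn}u_ny^{n-1}
+\sum_{m\ge0}x^{m+1}\alpha(s_{m0}).$$
Since $Ru_1\cap\alpha(R)=0$, right multiplication by $x$ is injective.
So a non-zero ideal contains some $a=\sum x^ms_m\ne0$, which we choose
with as few terms as possible. After multiplying on the left by a power
of $y$ we have $s_0\ne0$, and by simplicity of $R$ we may assume
$s_0=1$. For large $j$ the element
$u_ja-au_j=\sum x^m(u_{j+m}-u_j)s_m$ has fewer terms, so it is zero.
Thus $a=1$.
\end{exem}

\section{The classification of closed ideals}\label{sec:triples}

For an ideal $H$ of $\T$ we put
$$\omega_H:=(H\cap\T^-,\ E(H),\ H\cap\T^+).$$
In this section we show that a closed ideal can be rebuilt from this
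triple, and we determine the triples which occur. Triples are ordered by
inclusion in each entry.

\begin{defi}[{Cf. \cite[Definition 7.5]{CO}}]
Let $\omega=(I^-,J,I^+)$, where $J$ is an ideal of $R$ and $I^\pm$ are
$\psi$-invariant ideals of $\T^\pm$, and put
$$H_\omega:=\Lambda^-(I^-)\cap\Phi(J)\cap\Lambda^+(I^+).$$
We call $\omega$ a \emph{$T$-triple} if the following hold.
\begin{enumerate}[label=\textbf{(T\arabic*)}]
\item An element $a\in\T^+$ lies in $I^+$ if and only if
$aQ\subseteq I^+$, $E(P^ka)\subseteq J$ for all $k\ge0$, and
$P^ka\subseteq I^-$ for all large $k$.\label{T1}
\item An element $b\in\T^-$ lies in $I^-$ if and only if
$Pb\subseteq I^-$, $E(bQ^k)\subseteq J$ for all $k\ge0$, and
$bQ^k\subseteq I^+$ for all large $k$.\label{T2}
\item For each $r\in J$ there is $z\in Q\Tu+\Tu P$ with
$r-z\in H_\omega$.\label{T3}
\end{enumerate}
\end{defi}

The first two conditions replace the faithfulness required of a $T$-pair
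in \cite{CO}. The third replaces the requirement that $J$ act by
operators of finite rank. It takes more concrete forms in Definitions
\ref{def:fock} and \ref{def:pair}.

\begin{theor}\label{theor:triples}
Let $(P,Q,\psi)$ be an arbitrary $R$-system. The maps
$H\longmapsto\omega_H$ and $\omega\longmapsto H_\omega$ are mutually
inverse, inclusion preserving bijections between the closed ideals of
$\T$ and the $T$-triples. For every ideal $M$ of $\T$ and every
$T$-triple $\omega$ we have
$$M\subseteq H_\omega\iff\omega_M\subseteq\omega.$$
\end{theor}

\begin{proof}
Both maps preserve inclusion, and $M\subseteq H_{\omega_M}$ for every
ideal $M$ by \eqref{eq:large} and Lemma \ref{lem:ideals}.

Let $H$ be closed and $\omega=\omega_H=(I^-,J,I^+)$. Lemma \ref{lem:key}
applies to $M=H_\omega$, so $H=H_\omega$. This gives \ref{T3}. The
elements of $I^+$ clearly have the three properties in \ref{T1}.
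Conversely, suppose that $a\in\T^+$ has them. Then $a$ lies in
$\Lambda^+(I^+)$ and in $\Lambda^-(I^-)$. The inclusion
$E(P^kaQ^l)\subseteq J$ holds for $l=0$ by assumption, and for $l\ge1$
because $aQ\subseteq H$. So $a\in H_\omega\cap\T^+=I^+$. This proves
\ref{T1}, and \ref{T2} is symmetric.

Now let $\omega=(I^-,J,I^+)$ be any $T$-triple. We have $E(H_\omega)=J$
by \ref{T3}. If $a\in I^+$, then \ref{T1}, applied to $a$ and to the
elements of $aQ^l$, shows that $a\in H_\omega$. Conversely, let
$a\in H_\omega\cap\T^+$, say $aQ^n\subseteq I^+$. We show $a\in I^+$ by
induction on $n$. If $n\ge1$, the induction hypothesis gives
$aQ\subseteq I^+$, and then $a\in I^+$ by \ref{T1}. Thus
$H_\omega\cap\T^+=I^+$, and likewise $H_\omega\cap\T^-=I^-$. So
$\omega_{H_\omega}=\omega$, and the last assertion follows as well.

It remains to see that $H_\omega$ is closed. Let $z\in\ker E$ with
$Pz+zQ\subseteq H_\omega$. Then $z\in\Phi(J)$. For large $n$ we have
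$zQ^n\subseteq H_\omega\cap\T^+=I^+$ and
$P^nz\subseteq H_\omega\cap\T^-=I^-$. Hence $z\in H_\omega$.
\end{proof}

\begin{corol}
A semiprime ideal $H$ of $\T$ equals $H_{\omega_H}$. Two arbitrary
ideals of $\T$ with the same triple lie in the same prime ideals.
\end{corol}

\begin{proof}
Combine Theorem \ref{theor:triples} with Proposition
\ref{prop:closed}(1).
\end{proof}

\begin{exem}\label{exem:sharp}
Let $R=F$. If $P=0$ and $Q=F^n$, then $\T=\T^+$ is a free algebra. So
ideals of $R$ cannot replace $I^+$, even for graded prime ideals.

If $P=Fy$, $Q=Fx$ and $\psi=0$, then $\T$ has the basis $x^my^n$, and
$yx=0$. The linear map $X^mY^n\longmapsto x^{m+1}y^{n+1}$ takes every
ideal of $F[X,Y]$ to an ideal of $\T$ with square zero and with triple
$(0,0,0)$. Infinitely many of these ideals are graded. So the word
``closed'' cannot be dropped from Theorem \ref{theor:triples}.
\end{exem}

\section{The ideals of a relative Cuntz-Pimsner ring}\label{sec:all}

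In this section we assume \FS. All ideals are then closed, and we will
see that the entry $I^-$ is redundant.

An ideal $K$ of $R$ is \emph{$\psi$-compatible} if for each $r\in K$
there is $\theta\in QP$ with $(r-\theta)Q=0$. This $\theta$ is unique
because the zero ideal is non-degenerate. If $\T(K)$ is the ideal
generated by these elements $r-\theta$, then $\OO(K)=\T/\T(K)$ is the
relative Cuntz-Pimsner ring \cite[Definition 3.16]{CO}. We identify its
ideals with the ideals of $\T$ containing $\T(K)$.

By \cite[Lemma 3.8]{CO}, \FS\ passes to tensor powers, so that
$a\in Q^mP^ma$ for $a\in Q^m$. Hence, for every ideal $J$ of $R$ and
every $a\in Q^m$,
\begin{equation}\label{eq:coef}
a\in Q^mJ\iff P^ma\subseteq J.
\end{equation}

\begin{defi}\label{def:fock}
A \emph{Fock pair} $(\I,J)$ consists of a $\psi$-invariant ideal $\I$ of
$\T^+$ and an ideal $J$ of $R$ such that
\begin{enumerate}[label=\textbf{(F\arabic*)}]
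\item $\I=\{a\in\bigoplus_{m\ge0}Q^mJ: aQ\subseteq\I\}$,\label{F1}
\item for each $r\in J$ there is $\theta_r\in QP$ with
$(r-\theta_r)Q\subseteq\I$.\label{F2}
\end{enumerate}
\end{defi}

\begin{theor}[{Cf. \cite[Theorem 7.27]{CO}}]\label{theor:all}
Assume that $(P,Q,\psi)$ satisfies \FS, and let $K$ be a
$\psi$-compatible ideal of $R$. Then
$$H\longmapsto(H\cap\T^+,E(H)),\qquad
(\I,J)\longmapsto\Lambda^+(\I)\cap\Phi(J)$$
are mutually inverse, inclusion preserving bijections between the set of
all ideals of $\OO(K)$ and the set of Fock pairs with $K\subseteq J$.

The ideal belonging to $(\I,J)$ is generated by $\I$ and
$\{r-\theta_r:r\in J\}$, for any choice of the $\theta_r$ in \ref{F2}.
It is graded if and only if $\I=\bigoplus_{m\ge0}Q^m(\I\cap R)$.
\end{theor}

\begin{proof}
Both maps preserve inclusion. We first treat $K=0$. Let $H$ be an ideal
of $\T$, and put $\I=H\cap\T^+$ and $J=E(H)$. By Proposition
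\ref{prop:closed}(3) we have $J\subseteq H+QP$, which gives \ref{F2}. If
$a=\sum a_m\in\I$ with $a_m\in Q^m$, then $P^ma_m=E(P^ma)\subseteq J$,
so $a_m\in Q^mJ$ by \eqref{eq:coef}. Conversely, let
$a\in\bigoplus Q^mJ$ with $aQ\subseteq\I$. Since $J\subseteq H+QP$,
there is $a'\in\Tu P$ with $a-a'\in H$. Then $a'Q\subseteq H$, so
$a'\in H$ by non-degeneracy, and $a\in\I$. This proves \ref{F1}.

The ideal $M=\Lambda^+(\I)\cap\Phi(J)$ contains $H$. Let $x\in M$, and
choose $n$ with $xQ^n\subseteq H$. For large $m$ we have
$P^mx\subseteq\Tu P^n$ and $P^mxQ^n\subseteq H$, so $P^mx\subseteq H$ by
non-degeneracy. Lemma \ref{lem:key} now gives $M=H$.

Next let $(\I,J)$ be any Fock pair and put $H=\Lambda^+(\I)\cap\Phi(J)$.
If $a\in\I$, then $aQ^l\subseteq\I\subseteq\bigoplus Q^mJ$ for all $l$,
so $a\in\Phi(J)$. Hence $\I\subseteq H$. Conversely,
$H\cap\T^+\subseteq\bigoplus Q^mJ$ by \eqref{eq:coef}. So if
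$a\in H\cap\T^+$ and $aQ^n\subseteq\I$, then \ref{F1} and induction on
$n$ give $a\in\I$. Thus $H\cap\T^+=\I$. Let $r\in J$ and
$x=r-\theta_r$. Then $x$ has degree $0$, $E(x)=r$ and
$xQ\subseteq\I\subseteq\Phi(J)$, so $x\in H$. Thus $E(H)=J$, and the
maps are inverse to each other.

The ideal generated by $\I$ and the $r-\theta_r$ lies in $H$ and has the
same pair, so it equals $H$. If $K\subseteq J$, then for $r\in K$ we may
take $\theta_r$ with $(r-\theta_r)Q=0$, so $\T(K)\subseteq H$. The
converse follows by applying $E$. This settles the case of general $K$.

Finally, if $H$ is graded and $a\in\I\cap Q^m$, then
$P^ma\subseteq\I\cap R$, so $a\in Q^m(\I\cap R)$. If $\I$ is graded,
then so are $\Lambda^+(\I)$ and $H$.
\end{proof}

\begin{rema}\label{rema:co}
For graded $H$ the Fock pair amounts to the two ideals $H\cap R$ and
$E(H)=R\cap(H+QP)$ of $R$. These form the $T$-pair which \cite{CO}
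attaches to $H$, so our bijection extends the one given there.
\end{rema}

\begin{exem}\label{exem:jacobson}
Let $R$ be unital, let $P=Q=R$, and let $\psi$ be the multiplication.
Then $\T=R\langle x,y\rangle/(yx-1)$ and $\T^+=R[x]$. Invariance and
\ref{F2} are automatic, and \ref{F1} says that $\I\subseteq J[x]$ and
that $ax\in\I$ implies $a\in\I$. So the ideals of $\T$ correspond to the
pairs consisting of an ideal $J$ of $R$ and an ideal of $R[x,x^{-1}]$
contained in $J[x,x^{-1}]$.
\end{exem}

\section{The Graded Uniqueness Theorem}\label{sec:graded}

We drop \FS\ again. We first identify a class of graded ideals which are
still described by two ideals of $R$, and then construct the
Cuntz-Pimsner ring.

\subsection{$T$-pairs of an arbitrary system}

For an ideal $I$ of $R$ put $\psi^{-1}(I)=\{r\in R:PrQ\subseteq I\}$, as
in \cite{COP}, and
$$\Psi(I):=\bigoplus_{d\in\Z}\{x\in\T^{(d)}:
P^{n+d}xQ^n\subseteq I\text{ for all large }n\}.$$
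By \eqref{eq:large}, $\Psi(I)$ is a graded ideal of $\T$, and it
contains every graded ideal $M$ with $M\cap R\subseteq I$. We write
$H(I,J):=\Psi(I)\cap\Phi(J)$.

\begin{defi}[{Cf. \cite{KS} and \cite[Definition 7.5]{CO}}]
\label{def:pair}
A pair $(I,J)$ of ideals of $R$ is a \emph{$T$-pair} if
$I=J\cap\psi^{-1}(I)$ and for each $r\in J$ there are $n\ge1$ and
$\theta_k\in Q^kP^k$, $1\le k\le n$, such that
$$P^k(r-\theta_1-\dots-\theta_k)Q^k$$
is contained in $J$ for $1\le k<n$ and in $I$ for $k=n$.
\end{defi}

\begin{lem}\label{lem:HIJ}
Suppose that $I=J\cap\psi^{-1}(I)$. Then $H(I,J)$ is a non-degenerate
graded ideal with $H(I,J)\cap R=I$. Moreover $E(H(I,J))=J$ if and only
if $(I,J)$ is a $T$-pair.
\end{lem}

\begin{proof}
An element $r\in R$ lies in $H(I,J)$ exactly when $P^krQ^k$ lies in $J$
for all $k\ge0$ and in $I$ for large $k$. This holds if $r\in I$, and it
implies $r\in I$ by descending induction on $k$.

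Let $x\in Q\Tu$ be homogeneous of degree $d$ with $Px\subseteq H(I,J)$.
Since $E(xQ^l)=0$ for all $l$, we have $x\in\Phi(J)$. For large $n$ we
have $P^{n+d}xQ^n\subseteq H(I,J)\cap R=I$, so $x\in H(I,J)$. The other
half of non-degeneracy is symmetric.

An element of degree $0$ has the form $x=r-\theta_1-\dots-\theta_n$ with
$r\in R$ and $\theta_k\in Q^kP^k$, and $n$ can be increased by adding
zero terms. For $k\le n$ we have
$E(P^kxQ^k)=P^k(r-\theta_1-\dots-\theta_k)Q^k$. If $P^nxQ^n\subseteq I$,
then $P^kxQ^k\subseteq I\subseteq J$ for all $k\ge n$. The last
assertion follows.
\end{proof}

\begin{theor}\label{theor:pairs}
Let $(P,Q,\psi)$ be an arbitrary $R$-system. The maps
$H\longmapsto(H\cap R,E(H))$ and $(I,J)\longmapsto H(I,J)$ are mutually
inverse, inclusion preserving bijections between the non-degenerate
graded ideals of $\T$ and the $T$-pairs.
\end{theor}

\begin{proof}
Let $H$ be graded and non-degenerate, and put $I=H\cap R$ and $J=E(H)$.
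By Lemma \ref{lem:HIJ} it is enough to prove that $I=J\cap\psi^{-1}(I)$
and $H=H(I,J)$. In both cases the inclusion $\subseteq$ is clear.

Let $r\in J\cap\psi^{-1}(I)$. Choose $h\in H$ of degree $0$ with
$E(h)=r$. Then $z=r-h$ lies in $Q\Tu P$, and $PzQ\subseteq H$.
Non-degeneracy gives first $zQ\subseteq H$ and then $z\in H$. So
$r\in I$.

Let $x\in H(I,J)$ have degree $d$. For large $n$ we have
$xQ^n\subseteq Q^{n+d}$, $P^{n+d}x\subseteq P^n$ and
$P^{n+d}xQ^n\subseteq H$. By non-degeneracy $xQ^n$ and $P^{n+d}x$ lie in
$H$. Proposition \ref{prop:closed}(2) and Lemma \ref{lem:key} give
$H(I,J)\subseteq H$.
\end{proof}

Under \FS\ every ideal is non-degenerate, so by Remark \ref{rema:co} our
$T$-pairs are those of \cite{CO}, and one can take $n=1$ in Definition
\ref{def:pair}. In general one cannot.

\begin{exem}\label{exem:two}
Let $\sigma$ be the automorphism $u_i\longmapsto u_{i+1}$ of the
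polynomial ring $F[u_i:i\in\Z]$, and let $D$ be the skew Laurent ring
obtained by adjoining $t^{\pm1}$ with $tat^{-1}=\sigma(a)$. Let $R$ be
the unital subalgebra generated by $u_0u_1$, $u_1u_2$ and the $u_i$ with
$i\le0$. Since $\sigma^{-1}(R)\subseteq R$, the subsets $Q=tR$ and
$P=u_0Rt^{-1}$ of $D$ form an $R$-system under multiplication. As $D$ is
a graded domain, $\psi^{-1}(0)=0$ and the kernel $H$ of
$\T\longrightarrow D$ is graded and non-degenerate.

The equation $u_1u_2=t^2(u_0t^{-1})^2$ shows that $u_1u_2\in E(H)$. The
image of $QP$ in $D$ is $u_1\sigma(R)$, and $u_2\notin\sigma(R)$, so
$u_1u_2$ is not in $J':=R\cap(H+QP)$. Now $(0,J')$ is a $T$-pair with
$n=1$. The ideal $H'=H(0,J')$ differs from $H$, although
$H'\cap R=0=H\cap R$ and $R\cap(H'+QP)=J'$. So the invariant of
\cite{CO} does not separate $H$ from $H'$.
\end{exem}

\subsection{The Cuntz-Pimsner ring}

Put $L=\psi^{-1}(0)$ and $L^\perp=\{r\in R:rL=Lr=0\}$.

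\begin{theor}[{Cf. \cite[Corollary 5.4]{CO}}]\label{theor:gut}
Let $(P,Q,\psi)$ be an $R$-system such that $L$ contains no non-zero
nilpotent ideal of $R$; this holds if $R$ is semiprime or $L=0$. Then
$H(0,L^\perp)$ is the largest graded ideal of $\T$ which meets $R$ in
$0$.

Consequently $R$ embeds in $\OO:=\T/H(0,L^\perp)$, and every graded
homomorphism from $\OO$ to a $\Z$-graded ring which is injective on $R$
is injective.
\end{theor}

\begin{proof}
The ideal $L\cap L^\perp$ has square zero, so it is zero. Hence
$H(0,L^\perp)\cap R=0$ by Lemma \ref{lem:HIJ}. Let $M$ be any graded
ideal with $M\cap R=0$, and put $J=E(M)$. Since $M$ is graded,
$J\subseteq M+Q\Tu P$. As $PLQ=0$, we get $JLJ\subseteq M\cap R=0$. Thus
$(J\cap L)^3=0$, so $J\cap L=0$ and $J\subseteq L^\perp$. Therefore
$M\subseteq\Psi(0)\cap\Phi(L^\perp)$. For the last statement, take for
$M$ the preimage in $\T$ of the kernel.
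\end{proof}

We call $\OO$ the \emph{Cuntz-Pimsner ring} of the system. It is the
final object among the surjective, injective and graded covariant
representations. Under \FS\ this property characterizes the ring of that
name in \cite{CO}, see \cite[Remark 4.10]{CO}.

\begin{exem}[{Cf. \cite[Corollary 3.2]{CFHL}}]
Let $A$ be a $\Z$-graded domain generated by $A_{-1}$, $A_0$ and $A_1$,
with $A_{\pm1}\ne0$. Take $R=A_0$, $P=A_{-1}$ and $Q=A_1$, with the
multiplication as pairing. Then $L=0$ and $\OO=\T/\Psi(0)$. The kernel
of $\T\longrightarrow A$ lies in $\Psi(0)$ by the theorem, and contains
$\Psi(0)$ because $A$ is a domain. So $A\cong\OO$.

This applies to the Weyl algebras with $\deg x_i=1$ and
$\deg\partial_i=-1$, and to the enveloping algebra of a complex
semisimple Lie algebra with its principal grading. In these cases \FS\
would force $1\in A_1A_{-1}$. That is false, because $A_{-1}$ kills the
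constant polynomials and the trivial module respectively.
\end{exem}

\section{Prime ideals}\label{sec:primes}

In this section we list the prime ideals of $\T$ for an arbitrary
system. An ideal $H$ is \emph{$Q$-saturated} if $xQ\subseteq H$ implies
$x\in H$ for all $x\in\T$. It is \emph{$P$-saturated} if $Px\subseteq H$
implies $x\in H$, and \emph{saturated} if it is both. Notice that
$\Lambda^+(H\cap\T^+)$ consists of the $x$ with $xQ^n\subseteq H$ for
some $n$. So $H$ is $Q$-saturated if and only if
$H=\Lambda^+(H\cap\T^+)$, and similarly for $P$.

\subsection{The four families}

\begin{defi}\label{def:vacuum}
A prime ideal $\fp$ of $R$ is a \emph{vacuum prime} if there are
$r\in R\setminus\fp$ and $\theta_k\in Q^kP^k$, almost all zero, with
$P^k(r-\theta_1-\dots-\theta_k)Q^k\subseteq\fp$ for all $k\ge1$.
\end{defi}

\begin{defi}\label{def:psiprime}
Let $A$ be one of $R$, $\T^+$ and $\T^-$. A proper $\psi$-invariant
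ideal $I$ of $A$ is \emph{$\psi$-prime} if
\begin{enumerate}[label=(\alph*)]
\item $I$ contains every $a\in A$ with $PaQ\subseteq I$ (if $A=R$), with
$aQ\subseteq I$ (if $A=\T^+$), or with $Pa\subseteq I$ (if $A=\T^-$);
\item whenever $\fa$ and $\fb$ are $\psi$-invariant ideals of $A$ with
$\fa\fb\subseteq I$, one of them lies in $I$.
\end{enumerate}
A $\psi$-prime ideal $I$ of $\T^+$ is \emph{singular} if $Pa\subseteq I$
for some $a\in\bigoplus_{m\ge1}Q^m$ outside $I$. Singular $\psi$-prime
ideals of $\T^-$ are defined symmetrically.
\end{defi}

\begin{defi}[{Cf. \cite[Definition 3.1]{COP}}]
Let $I$ be a $\psi$-prime ideal of $R$. For $d\ge0$ put
$Q^d_I=Q^d/\{a\in Q^d:P^da\subseteq I\}$, so that $Q^0_I=R/I$. For
$p\in P$ and $q\in Q$ the map $a\longmapsto paq$ descends to $Q^d_I$. A
\emph{cycle of length $d$} is an $R$-bimodule map
$\eta:\fa\longrightarrow Q^d_I$, defined on a non-zero $\psi$-invariant
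ideal $\fa$ of $R/I$, such that
$$\eta(prq)=p\eta(r)q\qquad(p\in P,\ r\in\fa,\ q\in Q).$$
We identify two cycles which agree on a non-zero $\psi$-invariant ideal.
Let $K_I$ be the set of cycles of length $0$. It is a field under
addition and composition by Lemma \ref{lem:cycles}. Put
$C_I=K_I[t,t^{-1}]$ if there is a non-zero cycle of positive length, and
$C_I=K_I$ otherwise.
\end{defi}

\begin{theor}\label{theor:primes}
Let $(P,Q,\psi)$ be an arbitrary $R$-system.
\begin{enumerate}
\item The map $\fp\longmapsto\Phi(\fp)$ is a bijection from the vacuum
primes of $R$ onto the prime ideals of $\T$ which are neither $P$- nor
$Q$-saturated.
\item There is a bijection $(I,\fm)\longmapsto H_{I,\fm}$ from the pairs
consisting of a $\psi$-prime ideal $I$ of $R$ and a prime ideal $\fm$ of
$C_I$ onto the saturated prime ideals of $\T$. The largest graded ideal
in $H_{I,\fm}$ is $H_{I,0}=\Psi(I)$, and $H_{I,\fm}\cap R=I$.
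\item The map $\Lambda^+$ is a bijection from the singular $\psi$-prime
ideals of $\T^+$ onto the prime ideals of $\T$ which are $Q$-saturated
but not $P$-saturated.
\item The map $\Lambda^-$ is a bijection from the singular $\psi$-prime
ideals of $\T^-$ onto the prime ideals of $\T$ which are $P$-saturated
but not $Q$-saturated.
\end{enumerate}
\end{theor}

Two lemmas prepare the proof of (2). We use the standard fact, proved by
comparing leading terms, that primeness of a graded ideal in a
$\Z$-graded ring can be tested on graded ideals. In particular the
largest graded ideal inside a prime ideal is prime.

\subsection{The graded extended centroid}

Let $B$ be a $\Z$-graded prime ring. By \cite[Sections 2.2 and
2.3]{BMM}, $B$ is a subring of a unital ring, its symmetric Martindale
ring of quotients, with the following properties. Its centre $Z$ is a
field. None of its non-zero elements is annihilated by a non-zero ideal
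of $B$. Every bimodule map from a non-zero ideal of $B$ to $B$ is
multiplication by an element of $Z$.

Let $\G$ be the set of non-zero graded ideals of $B$. It is closed under
products and finite intersections. Let $C_d$ be the set of $c\in Z$ for
which there is $X\in\G$ with $cX^{(k)}\subseteq B^{(k+d)}$ for all $k$.
Then $C_dC_e\subseteq C_{d+e}$. Put $C=\sum_dC_d$ and $B'=CB$, and give
$C_dB^{(k)}$ the degree $d+k$. For finitely many homogeneous elements of
$C$ or $B'$ there is one $X\in\G$ which they all multiply into $B$,
shifting degrees accordingly. Hence the sums of the homogeneous parts
are direct, and $C$ and $B'$ are graded rings.

If $0\ne c\in C_d$, then $c^{-1}\in C_{-d}$, as one sees on the ideal
$cX$. So $C_0$ is a field, and either $C=C_0$ or $C=C_0[t,t^{-1}]$ with
$t$ homogeneous of least positive degree. It also follows that every
non-zero homogeneous $b\in B$ is part of a $C$-basis of $B'$ made of
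homogeneous elements of $B$. For such $b$, for $f\in C$ and for an ideal
$\fm$ of $C$ we therefore have
\begin{equation}\label{eq:free}
fb\in\fm B\ \Longrightarrow\ f\in\fm.
\end{equation}

\begin{lem}[{Cf. \cite{EMO,GL,LO}}]\label{lem:strata}
For an ideal $M$ of $B$ and an ideal $\fm$ of $C$ put
$$\gamma(M)=\{f\in C:fX\subseteq M\text{ for some }X\in\G\},\qquad
[\fm]=B\cap\fm B.$$
Then $\gamma(M)$ is an ideal of $C$ and $M\subseteq[\gamma(M)]$. The map
$\fm\longmapsto[\fm]$ is a bijection from the prime ideals of $C$ onto
the prime ideals of $B$ containing no member of $\G$.
\end{lem}

\begin{proof}
If $fX\subseteq M_1$ and $gY\subseteq M_2$, then
$fgXY\subseteq M_1M_2$. Since $\gamma(B)=C$, this shows that the group
$\gamma(M)$ is an ideal, and also that
$\gamma(M_1)\gamma(M_2)\subseteq\gamma(M_1M_2)$. From $\gamma(B)=C$ and
\eqref{eq:free} we get $\gamma([\fm])=\fm$.

The graded ring $U=\widetilde B\otimes_\Z\widetilde B^{op}$ acts
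$C$-linearly on $B'$ by two-sided multiplication. Let $b\in B'$ and
$b_1,\dots,b_n\in B$ be homogeneous, and suppose that every element of
$U$ which kills all the $b_i$ kills $b$. We claim that $b\in\sum Cb_i$.
This is clear for $n=0$. For $n\ge1$, let $W$ be the annihilator of
$b_1,\dots,b_{n-1}$, a graded left ideal of $U$. Then $Y=Wb_n$ is a
graded ideal of $B$, and $g(wb_n)=wb$ defines a homogeneous bimodule map
$g:Y\longrightarrow B'$. If $Y=0$, put $c=0$. Otherwise choose $X\in\G$
with $g(Y)X\subseteq B$. On $YX$ the map $g$ is multiplication by a
homogeneous $c\in C$, so $(g(y)-cy)X=0$ for $y\in Y$. In both cases
$g(y)=cy$ on $Y$. Thus $W$ kills the homogeneous element $b-cb_n$, and
the claim follows by induction.

Let $x\in M$, and write $x=\sum f_ib_i$ with $f_i\in C$ and with
homogeneous $b_i\in B$ which are linearly independent over $C$. By the
claim, for each $i$ some $w\in U$ kills all $b_j$ with $j\ne i$ but not
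$b_i$. We may take $w$ homogeneous. Then $f_i\cdot wb_i=wx\in M$, and
$wb_i$ generates a member of $\G$, so $f_i\in\gamma(M)$. Hence
$M\subseteq[\gamma(M)]$.

Let $\fm$ be prime. Since $1\notin\gamma([\fm])$, the ideal $[\fm]$
contains no member of $\G$. If $M_1M_2\subseteq[\fm]$, then
$\gamma(M_1)\gamma(M_2)\subseteq\fm$, so
$M_i\subseteq[\gamma(M_i)]\subseteq[\fm]$ for some $i$. Thus $[\fm]$ is
prime.

Conversely, let $N$ be a prime ideal containing no member of $\G$. Then
$1\notin\gamma(N)$. If $fg\in\gamma(N)$, choose $X\in\G$ with
$fX+gX\subseteq B$ and $fgX\subseteq N$. Then $(fX)(gX)\subseteq N$, so
$f$ or $g$ lies in $\gamma(N)$. Thus $\gamma(N)$ is prime. Each
$b\in[\gamma(N)]$ satisfies $bX\subseteq N$ for some $X\in\G$, and so
lies in $N$. Hence $N=[\gamma(N)]$.
\end{proof}

\begin{lem}\label{lem:cycles}
The map $I\longmapsto\Psi(I)$ is a bijection from the $\psi$-prime
ideals of $R$ onto the saturated graded prime ideals of $\T$, with
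inverse $H\longmapsto H\cap R$. For $B=\T/\Psi(I)$ and $d\ge0$,
restriction identifies $C_d$ with the set of cycles of length $d$. In
particular $C_0\cong K_I$ and $C\cong C_I$.
\end{lem}

\begin{proof}
Let $I$ be $\psi$-prime. Then $I=\psi^{-1}(I)$, so $\Psi(I)\cap R=I$ by
Lemma \ref{lem:HIJ} with $J=R$. If $x$ has degree $d$ and $Px$ or $xQ$
lies in $\Psi(I)$, then $P^{n+d}xQ^n\subseteq\Psi(I)\cap R$ for large
$n$. So $\Psi(I)$ is saturated. If $X$ and $Y$ are graded ideals not
contained in $\Psi(I)$, then $X\cap R$ and $Y\cap R$ are
$\psi$-invariant ideals not contained in $I$, so
$XY\not\subseteq\Psi(I)$. Thus $\Psi(I)$ is prime.

Conversely, let $H$ be a saturated graded prime ideal and $I=H\cap R$.
Saturation gives $I=\psi^{-1}(I)$ and $H=\Psi(I)$, and so $I\ne R$. If
$\fa$ and $\fb$ are $\psi$-invariant ideals with $\fa\fb\subseteq I$,
then
$$P^{j+m}(\fa Q^mP^n\fb)Q^{n+j}\subseteq P^j\fa\fb Q^j\subseteq I$$
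for all $j,m,n\ge0$. So $\fa\Tu\fb\subseteq H$, and $\fa$ or $\fb$ lies
in $I$.

We now compute in $B$, where by saturation the image of $Q^d$ is
$Q^d_I$. Let $c\in C_d$, and let $X\in\G$ be as in the definition of
$C_d$. There is a non-zero $r\in X\cap(R/I)$. For large $n$ we have
$P^nrQ^n\ne0$ by saturation, and $cP^nrQ^n=P^n(cr)Q^n\subseteq Q^d_I$ by
\eqref{eq:large}. So $\{s\in R/I:cs\in Q^d_I\}$ is a non-zero
$\psi$-invariant ideal, on which multiplication by $c$ is a cycle. The
cycle determines $c$ because $Z$ is a field.

Let $\eta:\fa\longrightarrow Q^d_I$ be any cycle. We claim that
$$\sum a_ir_ib_i\longmapsto\sum a_i\eta(r_i)b_i\qquad
(a_i,b_i\in\widetilde B,\ r_i\in\fa)$$
is well defined. Suppose that $\sum a_ir_ib_i=0$. By separating degrees
we may assume that the $a_i$ and $b_i$ are homogeneous with
$\deg a_i+\deg b_i=e$ for all $i$. Let $n$ be large, $p\in P^{n+e}$ and
$q\in Q^n$. Then $pa_i$ and $b_iq$ lie in the images of $P^{k_i}$ and
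$Q^{k_i}$, where $k_i=n+\deg b_i$. Iterating the cycle identity gives
$$p\Bigl(\sum a_i\eta(r_i)b_i\Bigr)q
=\eta\Bigl(\sum pa_ir_ib_iq\Bigr)=0,$$
and the claim follows by saturation. We obtain a bimodule map of degree
$d$ on $\widetilde B\fa\widetilde B\in\G$. So $\eta$ is multiplication
by an element of $C_d$.
\end{proof}

\subsection{The classification of prime ideals}

\begin{proof}[Proof of Theorem \ref{theor:primes}]
(1): For an ideal $H$ put $V=V_H=\{z\in\T:Pz+zQ\subseteq H\}$. This is
an $R$-bimodule, so $\fp_H:=\{r\in R:VrV\subseteq H\}$ is an ideal of
$R$. Since $\ker E=Q\Tu+\Tu P$, we have
\begin{equation}\label{eq:vac}
zxz'-zE(x)z'\in H\qquad(z,z'\in V,\ x\in\T).
\end{equation}
Suppose that $H=\Phi(\fp)$. Then $z\in V$ means that
$E(P^kzQ^l)\subseteq\fp$ whenever $k+l\ge1$. So $V$ is graded, and an
element $z$ of $V$ lies in $H$ exactly when $E(z)\in\fp$. By considering
elements $z=r-\sum\theta_k$ of degree $0$, we see that a prime $\fp$ is
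a vacuum prime if and only if $V_{\Phi(\fp)}\ne\Phi(\fp)$.

Let $H$ be prime and neither $P$- nor $Q$-saturated. Both ideals
$\Lambda^\pm(H\cap\T^\pm)$ contain $H$ properly, and hence so does their
intersection. So there are $z\notin H$ and $m,n$ with
$P^mz+zQ^n\subseteq H$. A choice with $m+n$ minimal has $z\in V$. Thus
$V\not\subseteq H$. Put $\fp=\fp_H$. For an ideal $X$ of $\T$,
\eqref{eq:vac} and primeness give
$$E(X)\subseteq\fp\iff VXV\subseteq H\iff X\subseteq H.$$
So $H=\Phi(\fp)$, and in particular $\fp\ne R$. If $\fa$ and $\fb$ are
ideals of $R$ with $\fa\fb\subseteq\fp$, then
$(V\fa V)\Tu(V\fb V)\subseteq V\fa R\fb V+H\subseteq H$ by
\eqref{eq:vac}, so $\fa$ or $\fb$ lies in $\fp$. Hence $\fp$ is prime,
and it is a vacuum prime.

Conversely, let $\fp$ be a vacuum prime and $H=\Phi(\fp)$. Since
$V\ne H$, the ideal $H$ is proper and neither $P$- nor $Q$-saturated.
For graded ideals $X$ and $Y$ we have $E(X)E(Y)\subseteq E(XY)$, because
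$E$ is multiplicative on $\T^{(0)}$. So $H$ is prime. For $z,z'\in V$
and $r\in R$ we have $zrz'\in V$, and
$$zrz'\in E(z)rz'+Q\Tu+H,\quad\text{so}\quad
E(zrz')\in E(z)rE(z')+\fp.$$
Thus $r\in\fp_H$ if and only if $E(V)rE(V)\subseteq\fp$. As $E(V)$ is an
ideal not contained in $\fp$, we get $\fp_H=\fp$. So $H$ determines
$\fp$.

(2): Given $(I,\fm)$, put $B=\T/\Psi(I)$, identify $C$ with $C_I$ by
Lemma \ref{lem:cycles}, and let $H_{I,\fm}$ be the preimage of $[\fm]$
in $\T$. By Lemma \ref{lem:strata}, these are the prime ideals whose
largest graded ideal is $\Psi(I)$, each listed once. The largest graded
ideal inside a saturated prime ideal is again saturated and prime. So,
by Lemma \ref{lem:cycles}, every saturated prime ideal is $H_{I,\fm}$
for a unique pair.

It remains to show that $H_{I,\fm}$ is saturated. Consider the ideal
$M=\{x\in B:xQ^n\subseteq[\fm]\text{ for some }n\}$, and let
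$f\in\gamma(M)$. There is a homogeneous $x\ne0$ with $fx\in M$, say
$fxQ^n\subseteq[\fm]$. Since $\Psi(I)$ is saturated, $xq\ne0$ for some
$q\in Q^n$, and so $f\in\fm$ by \eqref{eq:free}. Thus
$M\subseteq[\gamma(M)]\subseteq[\fm]$, and $H_{I,\fm}$ is $Q$-saturated.
By symmetry it is $P$-saturated.

(3): Let $\I$ be a $\psi$-invariant ideal of $\T^+$ satisfying
Definition \ref{def:psiprime}(a), and put $H=\Lambda^+(\I)$. Then
$H\cap\T^+=\I$, so $H$ is $Q$-saturated. Every $Q$-saturated ideal $H$
arises in this way, from $\I=H\cap\T^+$, and $H$ is proper exactly when
$\I$ is.

Suppose that $\I$ is $\psi$-prime. If $X$ and $Y$ are ideals not
contained in $H$, then $X\cap\T^+$ and $Y\cap\T^+$ are $\psi$-invariant
ideals not contained in $\I$. So $XY\not\subseteq H$, and $H$ is prime.
Suppose instead that $H$ is prime, and let $\fa$ and $\fb$ be
$\psi$-invariant ideals of $\T^+$ with $\fa\fb\subseteq\I$. Then
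$\fa\Tu\fb\subseteq\fa\Lambda^+(\fb)\subseteq H$, so $\fa$ or $\fb$ lies
in $\I$. Thus $\I$ is $\psi$-prime.

If $\I$ is singular, then $H$ is clearly not $P$-saturated. Conversely,
let $x\notin H$ with $Px\subseteq H$. For large $n$ the set $xQ^n$ lies
in $\bigoplus_{m\ge1}Q^m$ and contains an element $a\notin\I$. Then
$Pa\subseteq H\cap\T^+=\I$, so $\I$ is singular.

(4): This is symmetric to (3).
\end{proof}

\begin{rema}
The ideal $H_{I,\fm}$ can be recognized from the cycles. Let $\fm=(f)$
with $f=\sum_ic_it^i\in K_I[t]$ irreducible and $c_0\ne0$. Represent the
elements $c_it^i$ by cycles $\eta_i$ with a common domain $\fa$, and
take any non-zero $r\in\fa$. By \eqref{eq:free}, $H_{I,\fm}$ is the only
saturated prime ideal which meets $R$ in $I$ and whose image in
$\T/\Psi(I)$ contains $\sum_i\eta_i(r)$.
\end{rema}

\begin{corol}[{Cf. \cite{APS,RA}}]
Assume that $(P,Q,\psi)$ satisfies \FS, and let $K$ be a
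$\psi$-compatible ideal of $R$. The prime ideals of $\OO(K)$ are,
without repetition, the ideals $\Phi(\fp)$ for the vacuum primes
$\fp\supseteq K$ together with all the ideals $H_{I,\fm}$.
\end{corol}

\begin{proof}
Every $a\in\bigoplus_{m\ge1}Q^m$ lies in $QPa$, so $\T^+$ has no
singular $\psi$-prime ideals, and by symmetry neither has $\T^-$. A
generator $r-\theta$ of $\T(K)$ has degree $0$ and satisfies
$(r-\theta)Q=0$. So it lies in every saturated ideal, and it lies in
$\Phi(\fp)$ exactly when $r\in\fp$.
\end{proof}

\begin{exem}\label{exem:plane2}
All four families occur in Example \ref{exem:plane}. Every prime $\fp$
of $F[h]$ is a vacuum prime. In Definition \ref{def:vacuum} take $r=h$
and $\theta_1=xy$ if $h\notin\fp$, and $r=1$ if $\fp=(h)$, all other
$\theta_k$ being zero. A prime ideal which is $P$- or $Q$-saturated
contains $w=h-xy$, and so comes from $F[x,y]$. The second family
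consists of the primes of $F[x,y]$ containing neither $x$ nor $y$. The
third consists of those containing $y$ but not $x$, and the fourth of
those containing $x$ but not $y$. The remaining prime $(x,y)$ is
$\Phi((h))$.
\end{exem}

\end{document}
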